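\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}

\title{Short proofs of the adiabatic theorems for contracting evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the adiabatic theorems of Avron, Fraas, Graf and Grech for generators of contraction semigroups on Banach spaces, with no added hypotheses. Both the gapped and the gapless theorem come from comparing the solution with a curve $a+\eps b$, where $a$ is instantaneously stationary. With a gap, a telescoping sum gives the expansion to all orders together with its exact remainder. Without a gap, constant vectors $b$ suffice: They show that the limiting error is a Lipschitz function of time whose derivative vanishes almost everywhere. No regularized inverse, ergodic theorem or mollifier is needed.
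\end{abstract}

\section{Introduction}

We consider the limit $\eps\downarrow0$ of the equation
\begin{equation}\label{adeq}
\eps\dot x(s)=L(s)x(s),\qquad(0\le s\le1),
\end{equation}
where each $L(s)$ generates a contraction semigroup on a Banach space. Schr\"odinger equations, Lindblad equations and master equations of Markov processes are all of this kind.

Avron, Fraas, Graf and Grech \cite{AFGG} proved two adiabatic theorems in this setting. If a gap separates $0$ from the rest of the spectrum, there are solutions which stay near $\ker L(s)$ and have an expansion in $\eps$ with an explicit remainder (\cite{AFGG}, Thm.~6). If there is no gap, solutions starting in $\ker L(0)$ still converge to parallel transport (\cite{AFGG}, Thm.~11; obtained independently by Schmid \cite{S1}). We prove both in full. For completeness we include the accompanying decoupling estimate (\cite{AFGG}, Thm.~9).

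The starting point is that a curve $y=a+\eps b$ with $a(s)\in\ker L(s)$ fails to solve (\ref{adeq}) by the {\it defect}
\begin{equation}\label{defect}
\dot y-\eps^{-1}Ly=\dot a-Lb+\eps\dot b,
\end{equation}
and that a contracting evolution does not amplify defects. The two theorems correspond to two choices of $b$.

The gapless case is where most is gained. One would like to solve $Lb=\dot a$, but this can be done only approximately. The usual remedy is to construct an approximate solution which is differentiable on all of $[0,1]$. In \cite{AFGG} that takes a resolvent $(L-\gamma)^{-1}$, an ergodic lemma and dominated convergence for $\gamma\to0$, a mollifier of width $\delta$, and an integration by parts; the limits in $\eps$, $\delta$ and $\gamma$ are then taken in turn. The proofs in \cite{AE,Te,S2} similarly construct approximate solutions of a commutator equation. For Hamiltonians there are also proofs by weak convergence \cite{Bo} and by multiscale averaging \cite{FS}.

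We avoid the construction by letting $\eps\to0$ {\it first}. Let $m(s)$ be the upper limit of the largest error up to time $s$. For every constant vector $b$ in the domain, Eq.~(\ref{defect}) gives
\[
0\le m(v)-m(u)\le\int_u^v\|\dot a(t)-L(t)b\|\,dt,\qquad(u\le v).
\]
Since $m$ does not depend on $b$, one may differentiate at a given time and only then optimize over $b$. The result is $\dot m\le\dist(\dot a,\ran L)$, and for parallel transport the right side vanishes almost everywhere. The size of $b$ and its dependence on time never have to be controlled.

In the gapped case the proof in \cite{AFGG} identifies the projection onto $\ker L$ with a Riesz projection, matches powers of $\eps$, solves an evolution equation for the remainder with a source of order $\eps^{-1}$, and recovers the lost power by an integration by parts. Repeated integration by parts is the method of \cite{CV}. Here a single mean value over a circle provides the regularity, and $b$ is chosen so that the defect telescopes. The remainder is then read off, with no equation to solve and no power to recover. The saving is smaller than in the gapped case's counterpart above, since the recursion is part of the statement and has to be checked in any proof.

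Several ingredients are borrowed. Parallel transport goes back to Kato \cite{K50}. Adding a corrector $\eps b$ is the perturbed test function device of Kurtz \cite{Ku} and Evans \cite{Ev}; the latter also freezes the slow variable in the corrector. The truncation we use in the gapped case is that of Hagedorn and Joye \cite{HJ} (see also \cite{LRH}), who treat a simple eigenvalue of a self-adjoint operator. Adiabatic arguments on short time intervals appear in \cite{AR,FS}, with lengths tied to $\eps$. We know of no earlier use of the differential inequality for $m$.

Sect.~\ref{sec:res} contains the statements and Sect.~\ref{sec:appl} two brief illustrations. The proofs, which do not depend on the illustrations, are in Sect.~\ref{sec:proofs}. They use no result of \cite{AFGG}. Beyond textbook analysis they rely only on Kato's theorem that (\ref{adeq}) is well posed for fixed $\eps$.

\section{General results}\label{sec:res}

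We first fix the setting and state two elementary lemmas, one on the propagator and one on parallel transport. Each of them serves both adiabatic theorems.

\subsection{Preliminaries}

Let $\B$ be a complex Banach space. Closed operators $L(s)$, $(0\le s\le1)$, form a {\it $C^k$-family} if they share a dense domain $D$ and $s\mapsto L(s)$ is $k$ times continuously differentiable in the norm of bounded operators $D\to\B$. The space $D$ carries the graph norm of $L(0)$. The following is assumed throughout.

\begin{hyp}\label{h1}
Each $L(s)$ generates a strongly continuous semigroup of contractions on $\B$.
\end{hyp}

\noindent
{\it Propagator.\/} Kato's theorem (\cite{K53}; see also \cite{Pa}, Ch.~5, Thms.~4.3 and 4.8) states the following. For a $C^1$-family and $\eps>0$ there are contractions $U_\eps(s,t)$, $(0\le t\le s\le1)$, which are jointly strongly continuous, leave $D$ invariant, and satisfy $U_\eps(s,s)=1$, $U_\eps(s,t)U_\eps(t,u)=U_\eps(s,u)$ and, for $w\in D$,
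\begin{equation}\label{prop}
\eps\,\partial_sU_\eps(s,t)w=L(s)U_\eps(s,t)w,\qquad
\eps\,\partial_tU_\eps(s,t)w=-U_\eps(s,t)L(t)w.
\end{equation}
As in \cite{AFGG}, a {\it solution} of (\ref{adeq}) is a curve $x(s)=U_\eps(s,0)x(0)$ with $x(0)\in\B$.

\begin{lem}[Comparison]\label{lem:comp}
Let $L(s)$ be a $C^1$-family. Let $a(s)\in\ker L(s)$ and $b(s)\in D$ be $C^1$ as curves in $\B$, with $L(s)b(s)$ continuous, and set $y=a+\eps b$. Then for any solution $x$ and $u\le s$,
\begin{equation}\label{comp}
(x-y)(s)=U_\eps(s,u)(x-y)(u)-\int_u^sU_\eps(s,t)\bigl(\dot a-Lb+\eps\dot b\bigr)(t)\,dt.
\end{equation}
\end{lem}

\noindent
{\it Parallel transport.\/} Let $P(s)$ be bounded projections, $C^1$ in norm, and let $Q=1-P$. Parallel transport is the solution of
\begin{equation}\label{partra}
\partial_sT(s,t)=[\dot P(s),P(s)]\,T(s,t),\qquad T(t,t)=1.
\end{equation}
This is a linear equation with a bounded, continuous coefficient. Hence $T$ is norm continuous on $[0,1]^2$ and $T(t,s)=T(s,t)^{-1}$.

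\begin{lem}[Transport]\label{lem:tr}
Let $b$ be a $C^1$ curve with $Pb=0$, and let $a(0)\in\ran P(0)$. Then
\begin{equation}\label{voc}
a(s)=T(s,0)a(0)+\int_0^sT(s,t)\dot P(t)b(t)\,dt
\end{equation}
satisfies $Pa=a$ and $\dot Pa\in\ran Q$, as well as
\begin{equation}\label{lift}
\dot a=\dot P(a+b),\qquad\dot a+\dot b=\dot Pa+Q\dot b.
\end{equation}
\end{lem}

\subsection{The expansion in presence of a gap}

The gapped case is defined by two further assumptions.

\begin{hyp}\label{h2}
For each $s$ the subspace $\ran L(s)$ is closed and $\B=\ker L(s)\oplus\ran L(s)$. The projections onto the two summands are $P(s)$ and $Q(s)$.
\end{hyp}

\begin{hyp}\label{h3}
There is $g>0$ such that no $L(s)$ has spectrum in $0<|z|\le g$.
\end{hyp}

By Hypothesis~\ref{h2}, $Q$ preserves $D$ and $L$ maps $D\cap\ran L$ bijectively onto $\ran L$. We write $L^{-1}$ for the inverse of that map and set $S=L^{-1}Q$. Thus $LS=Q$ on $\B$ and $SL=Q$ on $D$.

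\begin{lem}\label{lem:reg}
For a $C^k$-family satisfying Hypotheses~\ref{h2} and \ref{h3}, the operators $S(s)$ and $P(s)$ are $C^k$ in norm.
\end{lem}

\begin{thm}[Slow manifold expansion; \cite{AFGG}, Thm.~6]\label{thm:gap}
Let $N\ge0$ and assume Hypotheses~\ref{h1}--\ref{h3} for a $C^{N+2}$-family $L(s)$. Choose any $a_0(0),\dots,a_N(0)\in\ker L(0)$ and $r_N(\eps,0)\in\B$.
\begin{enumerate}
\item Starting from $b_0=0$, the recursion $(n=0,\dots,N)$
\begin{align}
a_n(s)&=T(s,0)a_n(0)+\int_0^sT(s,t)\dot P(t)b_n(t)\,dt,\label{an}\\
b_{n+1}(s)&=L(s)^{-1}\dot P(s)a_n(s)+L(s)^{-1}Q(s)\dot b_n(s)\label{bn}
\end{align}
defines curves $a_n(s)\in\ker L(s)$ and $b_{n+1}(s)\in\ran L(s)$.
\item Eq.~(\ref{adeq}) has the solution
\begin{equation}\label{solu}
x(s)=\sum_{n=0}^N\eps^n\bigl(a_n(s)+b_n(s)\bigr)+\eps^{N+1}r_N(\eps,s),
\end{equation}
where
\begin{equation}\label{rN}
\begin{split}
r_N(\eps,s)={}&b_{N+1}(s)+U_\eps(s,0)\bigl(r_N(\eps,0)-b_{N+1}(0)\bigr)\\
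&-\int_0^sU_\eps(s,t)\dot b_{N+1}(t)\,dt.
\end{split}
\end{equation}
\item With a constant $C_N$ depending only on $N$ and the family,
\begin{equation}\label{rbound}
\sup_s\|r_N(\eps,s)\|\le C_N\sum_{n=0}^N\|a_n(0)\|+\|r_N(\eps,0)\|.
\end{equation}
\end{enumerate}
\end{thm}

For initial data far from the slow manifold, the component in the kernel is still transported to leading order.

\begin{thm}[Decoupling; \cite{AFGG}, Thm.~9]\label{thm:dec}
Assume Hypotheses~\ref{h1}--\ref{h3} for a $C^2$-family. There is a constant $C$, depending only on the family, such that all solutions obey
\[
\sup_s\|P(s)x(s)-T(s,0)P(0)x(0)\|\le C\eps\|x(0)\|.
\]
\end{thm}

\subsection{The adiabatic limit in absence of a gap}

Hypotheses~\ref{h2} and \ref{h3} are now dropped.

\begin{thm}[Gapless; \cite{AFGG}, Thm.~11]\label{thm:nogap}
Let $L(s)$ be a $C^1$-family satisfying Hypothesis~\ref{h1}, and let $P(s)$ be bounded operators, $C^1$ in norm on $[0,1]$. Suppose that for almost all $s$
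\begin{equation}\label{split}
\B=\ker L(s)\oplus\overline{\ran L(s)},
\end{equation}
with $P(s)$ the projection onto the first summand. Then solutions with a fixed initial value $x(0)\in\ran P(0)$ satisfy
\[
\lim_{\eps\downarrow0}\,\sup_s\|x(s)-T(s,0)x(0)\|=0.
\]
\end{thm}

Here $P(s)^2=P(s)$ for all $s$ by continuity, so that $T$ is defined. The theorem follows from an estimate which mentions neither projections nor the splitting (\ref{split}).

\begin{prop}[Stationary curves]\label{prop:dist}
Let $L(s)$ be a $C^1$-family satisfying Hypothesis~\ref{h1}, and let $a$ be a $C^1$ curve in $\B$ with $a(s)\in\ker L(s)$ for all $s$. Then
\begin{equation}\label{dist}
\limsup_{\eps\downarrow0}\,\sup_s\|U_\eps(s,0)a(0)-a(s)\|\le\int_0^1\dist\bigl(\dot a(s),\ran L(s)\bigr)\,ds.
\end{equation}
\end{prop}

\begin{rem}
The integrand is the infimum over $b\in D$ of the continuous functions $\|\dot a(s)-L(s)b\|$. It is therefore bounded and upper semicontinuous, hence integrable. Equality holds in (\ref{dist}) for $L=0$ and $a(s)=sw$, $(w\in\B)$.
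\end{rem}

\section{Applications}\label{sec:appl}

Proposition~\ref{prop:dist} can be applied directly to an eigenvector, isolated or not. Let $H(s)$ be a self-adjoint $C^1$-family on a Hilbert space and let $H\psi=e\psi$, where $e(s)$ and $\psi(s)$ are $C^1$, $\|\psi\|=1$, and the phase is fixed by $\langle\psi,\dot\psi\rangle=0$. Assume that $e(s)$ is simple for almost all $s$.

\subsection{Unitary evolutions}

For $L=-\im(H-e)$ we have $\overline{\ran L}=(\ker L)^\perp$, and this subspace contains $\dot\psi$ for almost all $s$. By (\ref{dist}), $U_\eps(s,0)\psi(0)\to\psi(s)$ uniformly in $s$. This is the theorem of \cite{Bo,AE,Te} for a simple eigenvalue.

\subsection{Dephasing Lindbladians}

Let $H$ be bounded and let $\Gamma_\alpha=f_\alpha(H)$ for finitely many bounded Borel functions $f_\alpha$, which may depend on $s$. The operators
\[
\mathcal L\rho=-\im[H,\rho]+\sum_\alpha\Bigl(\Gamma_\alpha\rho\Gamma_\alpha^*-\tfrac12\{\Gamma_\alpha^*\Gamma_\alpha,\rho\}\Bigr)
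\]
generate contraction semigroups on the trace class \cite{Li}; we assume that they form a $C^1$-family. On that space (\ref{split}) may fail, which is why the Hilbert--Schmidt norm is used in (\cite{AFGG}, Subsec.~3.6). The proposition applies nevertheless. Indeed $\mathcal L|\varphi\rangle\langle\psi|=|h(H)\varphi\rangle\langle\psi|$, where
\[
h(\lambda)=-\im(\lambda-e)+\sum_\alpha\Bigl(f_\alpha(\lambda)\overline{f_\alpha(e)}-\tfrac12|f_\alpha(\lambda)|^2-\tfrac12|f_\alpha(e)|^2\Bigr).
\]
The real part of $h$ is $-\frac12\sum_\alpha|f_\alpha(\lambda)-f_\alpha(e)|^2$, and where it vanishes we have $h(\lambda)=-\im(\lambda-e)$. Thus $e$ is the only zero of $h$. It follows that $a=|\psi\rangle\langle\psi|$ is stationary and that, for almost all $s$, the range of the normal operator $h(H)$ is dense in $\psi^\perp$. For such $s$ the operator $|\dot\psi\rangle\langle\psi|$ lies in $\overline{\ran\mathcal L}$. So does its adjoint, by $\mathcal L(\rho^*)=(\mathcal L\rho)^*$, and hence their sum $\dot a$. The solution starting at $a(0)$ therefore converges to $a(s)$ in trace norm, uniformly in $s$.

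\section{Proofs}\label{sec:proofs}

We start with the two lemmas common to both cases.

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:comp}.}
Fix $s$ and write $U(t)=U_\eps(s,t)$. The difference quotient of $U(t)y(t)$ is
\[
U(t+h)\,\frac{y(t+h)-y(t)}h+\frac{U(t+h)-U(t)}h\,y(t).
\]
Since $U$ is bounded and strongly continuous, and $y(t)\in D$, it converges by (\ref{prop}) to
$U(\dot y-\eps^{-1}Ly)=U(\dot a-Lb+\eps\dot b)$. This is continuous in $t$. Integrate over $[u,s]$ and subtract the result from $x(s)-U_\eps(s,u)x(u)=0$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:tr}.}
Differentiating $P^2=P$ gives $Q\dot P=\dot PP$ and $P\dot P=\dot PQ$. Define $a$ instead as the solution of $\dot a=\dot P(a+b)$ with the given initial value. Then
\[
\frac d{ds}(Qa)=-\dot Pa+\dot PP(a+b)=-\dot P\,(Qa),
\]
so $Qa=0$ by uniqueness. Hence $P\dot Pa=\dot PQa=0$, which shows $\dot Pa\in\ran Q$ and $\dot Pa=[\dot P,P]a$. Thus $\dot a=[\dot P,P]a+\dot Pb$, and $a$ is the curve (\ref{voc}) by variation of constants. The second equation in (\ref{lift}) follows from the first by $\dot Pb=-P\dot b$.
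\hfill$\square$

\medskip
Next comes the gapped case. Eq.~(\ref{mean}) below is the classical formula for the reduced resolvent (\cite{Kb}, Sect.~III.6.5), which under Hypothesis~\ref{h2} can be seen directly.

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:reg}.}
By Hypothesis~\ref{h2}, $L=0\oplus L_1$ with $L_1$ closed and bijective in the Banach space $\ran L$. Together with Hypothesis~\ref{h3}, this puts the whole disc $|z|\le g$ in the resolvent set of $L_1$. Average
\[
(L-z)^{-1}=-z^{-1}P+(L_1-z)^{-1}Q
\]
over the circle $|z|=g$. The first term gives $0$. The second is holomorphic on the disc and gives its value at the center, so that
\begin{equation}\label{mean}
S(s)=\frac1{2\pi}\int_0^{2\pi}\bigl(L(s)-g\e^{\im\theta}\bigr)^{-1}d\theta.
\end{equation}
Inversion is smooth on the invertible bounded operators $D\to\B$, so the integrand is $C^k$ in $(s,\theta)$ as a bounded operator $\B\to D$. Hence $S:\B\to D$ is $C^k$, and so is $P=1-LS$.
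\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:gap}.}
Let $0\le n\le N$ and $k=N+1-n$. Suppose that $b_n\in C^{k+1}$ and $Pb_n=0$, as is true for $n=0$. By Lemma~\ref{lem:tr}, $a_n\in\ker L$, both terms of (\ref{bn}) are defined, and
\begin{equation}\label{chain}
b_{n+1}=S(\dot a_n+\dot b_n),\qquad Lb_{n+1}=\dot a_n+\dot b_n.
\end{equation}
In particular $Pb_{n+1}=0$ and $Lb_{n+1}$ is continuous. By Lemma~\ref{lem:reg}, $\dot P$ and $S$ are $C^k$. Now (\ref{an}) bounds $a_n$, and $\dot a_n=\dot P(a_n+b_n)$ yields and bounds its first $k+1$ derivatives in turn. Hence $b_{n+1}\in C^k$ with
\begin{equation}\label{step}
\|b_{n+1}\|_{C^k}\le C\bigl(\|a_n(0)\|+\|b_n\|_{C^{k+1}}\bigr).
\end{equation}
Part 1 follows by induction.

Let $x$ be the solution whose initial value is given by (\ref{solu}), and let that equation define $r_N(\eps,s)$ for $s>0$. In Lemma~\ref{lem:comp} take $u=0$ and
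\[
a=\sum_{n=0}^N\eps^na_n,\qquad b=\sum_{n=0}^N\eps^nb_{n+1}.
\]
Then $x-y=\eps^{N+1}(r_N-b_{N+1})$, and by (\ref{chain}) the defect telescopes:
\[
\dot a-Lb+\eps\dot b=\sum_{n=0}^N\bigl(\eps^{n+1}\dot b_{n+1}-\eps^n\dot b_n\bigr)=\eps^{N+1}\dot b_{N+1}.
\]
So (\ref{comp}), divided by $\eps^{N+1}$, is (\ref{rN}). Finally (\ref{rbound}) follows from (\ref{rN}) and $\|U_\eps\|\le1$, because iterating (\ref{step}) bounds $\|b_{N+1}\|_{C^1}$ by a constant times $\sum_n\|a_n(0)\|$.
\hfill$\square$

\medskip
The next proof is the computation with adiabatic invariants from \cite{AFGG}, done for operators so that the dual space is not needed.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:dec}.}
Set $W(s)=T(0,s)P(s)$. Then $WL=0$ and
\[
\dot W=T(0,s)\bigl(\dot P-[\dot P,P]P\bigr)=T(0,s)\dot PQ=VL\quad\text{on }D,
\]
where $V=T(0,s)\dot PS$ is $C^1$ by Lemma~\ref{lem:reg}. For $x(0)\in D$ this gives $\frac d{ds}\bigl((W-\eps V)x\bigr)=-\eps\dot Vx$, whence
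\[
\|W(s)x(s)-P(0)x(0)\|\le\eps\bigl(2\sup\|V\|+\sup\|\dot V\|\bigr)\|x(0)\|.
\]
Apply the uniformly bounded operator $T(s,0)$ to the vector on the left, and extend to $x(0)\in\B$ by density.
\hfill$\square$

\medskip
It remains to treat the gapless case.

\medskip\noindent
{\bf Proof of Proposition~\ref{prop:dist}.}
Set
\[
d_\eps(s)=\|U_\eps(s,0)a(0)-a(s)\|,\qquad m(v)=\limsup_{\eps\downarrow0}\,\sup_{0\le s\le v}d_\eps(s).
\]
The function $m$ is finite and nondecreasing, and $m(0)=0$. Lemma~\ref{lem:comp} with a constant $b\in D$ gives
\[
d_\eps(s)\le d_\eps(u)+2\eps\|b\|+\int_u^v\|\dot a(t)-L(t)b\|\,dt,\qquad(u\le s\le v).
\]
Thus the supremum of $d_\eps$ over $[0,v]$ exceeds that over $[0,u]$ by at most the last two terms. Letting $\eps\downarrow0$ we obtain
\begin{equation}\label{incr}
0\le m(v)-m(u)\le\int_u^v\|\dot a(t)-L(t)b\|\,dt,\qquad(u\le v,\ b\in D).
\end{equation}
The choice $b=0$ shows that $m$ is Lipschitz. It is therefore differentiable almost everywhere, and $m(1)=\int_0^1\dot m(u)\,du$. At any point $u<1$ of differentiability, divide (\ref{incr}) by $v-u$ and let $v\downarrow u$. The integrand being continuous, $\dot m(u)\le\|\dot a(u)-L(u)b\|$ for every $b\in D$. Hence $\dot m(u)\le\dist(\dot a(u),\ran L(u))$, and integration gives (\ref{dist}).
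\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:nogap}.}
Let $a(s)=T(s,0)x(0)$. Lemma~\ref{lem:tr} with $b=0$ gives $Pa=a$ and $P\dot a=0$. For almost all $s$ this means
\[
a(s)\in\ker L(s),\qquad\dot a(s)\in\overline{\ran L(s)}.
\]
By Hypothesis~\ref{h1}, $1-L(s):D\to\B$ is invertible, and the first property reads $(1-L(s))^{-1}a(s)=a(s)$. Both sides are continuous, so it holds for all $s$. Proposition~\ref{prop:dist} thus applies, and by the second property the integral in (\ref{dist}) is zero.
\hfill$\square$

\begin{rem}
Eq.~(\ref{incr}) shows directly that $\dot m$ exists and vanishes wherever $\dot a\in\overline{\ran L}$. Measure theory therefore enters Theorem~\ref{thm:nogap} only through the exceptional times. If there are none, it is enough to know that a function with zero derivative is constant.
\end{rem}

\end{document}
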